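\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\keywords{$\beta$-symplectic critical surfaces, existence, partial regularity, continuity method, constant K\"ahler angle.}

\begin{document}

\title[Existence and limits of symplectic critical surfaces]
{Symplectic critical surfaces in a K\"ahler surface---Existence and the limit $\beta\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the existence and the deformation of $\beta$-symplectic critical surfaces, the critical points of $L_\beta=\int\cos^{-\beta}\alpha\,d\mu$, in an arbitrary closed K\"ahler surface. We prove that for every $\beta>0$, every integral homology class of positive symplectic area contains a H\"older continuous minimizer, which is a smooth $\beta$-symplectic critical surface outside a closed set of area zero. Singularities cannot be avoided in general. We then prove that the area and $1/\cos\alpha$ stay bounded along every deformation of smooth closed critical surfaces, and that the limits as $\beta\to\infty$ have constant K\"ahler angle on each component. Contrary to a conjecture of Han, Li and Sun, such a limit is never a holomorphic curve unless the initial surface is one.
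\end{abstract}

\maketitle

{\bf Mathematics Subject Classification (2020):} 53C42 (primary), 49Q05, 49N60 (secondary).

\section{Introduction}

\allowdisplaybreaks

Throughout the paper $(M,\omega,J,\bar g)$ is a closed K\"ahler surface. The K\"ahler angle $\alpha$ of an oriented immersed surface $\Sigma$ in $M$ (\cite{CW}) is given by
$$\omega|_\Sigma=\cos\alpha\,d\mu .$$
The {\em holomorphic curves} are the surfaces with $\cos\alpha\equiv1$, and the {\em symplectic surfaces} are those with $\cos\alpha>0$. On symplectic surfaces, Han-Li (\cite{HL}, for $\beta=1$) and Han-Li-Sun (\cite{HLS1}) introduced the functionals
$$L_\beta=\int_\Sigma\frac{1}{\cos^\beta\alpha}d\mu,\qquad \beta\geq0 .$$
Their critical points, the {\em $\beta$-symplectic critical surfaces}, solve
\begin{equation}\label{me}
\cos^3\alpha\,{\bf H}=\beta(J(J\nabla\cos\alpha)^\top)^\bot ,
\end{equation}
where ${\bf H}$ is the mean curvature vector. For $\beta=0$ this is the minimal surface equation, and holomorphic curves solve it for every $\beta$.

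Two questions have guided the subject. The first is {\em existence}. Han-Li proposed in \cite{HL} to construct solutions by the calculus of variations or by a flow. The gradient flow was studied by Han-Li-Sun (\cite{HLS3}), and Wang (\cite{Wang}) recently ruled out its Type I singularities. To our knowledge, neither method has yet given a general existence theorem.

The second question concerns {\em deformation}. A strictly stable symplectic minimal surface need not be holomorphic (Arezzo \cite{Ar}). Han-Li-Sun conjectured in \cite{HLS1} and \cite{HLS2} that, by following critical surfaces from $\beta=0$ to $\beta=\infty$, one deforms it into a holomorphic curve. They proved in \cite{HLS1} that strictly stable solutions persist when $\beta$ changes slightly. In \cite{HLS2} they proved compactness for $\beta$ in a compact subset of $(0,\infty)$, assuming bounds on the genus and on $\int\cos^{-q}\alpha\,d\mu$ for some $q>4$. They left open whether a deformation satisfies this assumption, and what happens at $\beta=\infty$.

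In this paper we address both questions. Homology classes are taken modulo torsion. Closed surfaces may be disconnected, and their genus is the sum of the genera of the components. Our first result is the following.

\vspace{.1in}

\noindent \textbf{Main Theorem A}
{\em Let $\beta>0$, and let $A$ be the homology class of a closed immersed symplectic surface of genus $g_0$ in $M$. Then there are a closed Riemann surface $S$ of genus at most $g_0$, a H\"older continuous weakly conformal map $u\in W^{1,2}(S,M)$ representing $A$, and a closed set $Z\subset S$, such that:

(1) on $S\setminus Z$, the map $u$ is a smooth $\beta$-symplectic critical immersion;

(2) $\nabla u=0$ almost everywhere on $Z$, and ${\mathcal H}^2(u(Z))=0$;

(3) $L_\beta(u)\leq L_\beta(\Sigma)$ for every closed immersed symplectic surface $\Sigma$ of class $A$ and genus at most $g_0$.

\noindent The H\"older exponent depends only on $M$.}

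\vspace{.1in}

By a theorem of T.-J. Li (\cite{Li}, Theorem 1.1), every integral class with $\omega(A)>0$ is represented by a connected immersed symplectic surface. Thus Main Theorem A applies to all such classes. The map $u$ is a minimizer in a class of Sobolev maps which contains the immersions.

The theorem is a symplectic counterpart of the existence theorem of Schoen-Wolfson (\cite{SW}) for Lagrangian surfaces. Our regularity statement is weaker than theirs, since we do not prove that $Z$ is finite. It is of the same kind as that of Qiu (\cite{Qiu}) for isotropic surfaces. Singularities worse than branch points do occur, already in $S^2\times S^2$ (Corollary \ref{cor-sing}).

Our second result describes the outcome of the continuity method.

\vspace{.1in}

\noindent \textbf{Main Theorem B}
{\em Let $0\leq\beta_0<\beta_*\leq\infty$, and let $\Sigma_\beta$, $\beta\in[\beta_0,\beta_*)$, be a $C^1$ family of smooth closed connected $\beta$-symplectic critical surfaces of class $A$ in $M$. Then $Area(\Sigma_\beta)$ and $\max_{\Sigma_\beta}\frac1{\cos\alpha}$ are bounded independently of $\beta$.

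Every sequence $\beta_i\to\beta_*$ has a subsequence along which $\Sigma_{\beta_i}$ converges to a H\"older continuous weakly conformal map $u:S\to M$ of class $A$. The convergence is smooth away from finitely many points of $S$, and no area is lost.

If $\beta_*<\infty$, every nonconstant component of $u$ is a smooth branched $\beta_*$-symplectic critical surface.

If $\beta_*=\infty$, every nonconstant component has constant K\"ahler angle, and its mean curvature form $\omega({\bf H},\cdot)$ is coclosed. The largest of these angles is $\alpha_\infty=\lim_{\beta\to\infty}\max_{\Sigma_\beta}\alpha$, and
\begin{equation}\label{gap}
0<\cos\alpha_\infty\leq\frac{\omega(A)}{Area(\Sigma_{\beta_0})}.
\end{equation}
In particular, if $\Sigma_{\beta_0}$ is not holomorphic, then the limit is not holomorphic. If in addition $M$ is K\"ahler-Einstein with nonzero scalar curvature, the limit is not even minimal.}

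\vspace{.1in}

So the assumption of \cite{HLS2} holds automatically along a deformation, but the conjecture fails for every nonholomorphic initial surface, even when its class contains holomorphic curves. We do not claim that the limit at a finite $\beta_*$ is immersed or strictly stable.

The difficulty in Main Theorem A is that the integrand is infinite on planes with $\cos\alpha\leq0$, so cones, harmonic extensions and cut-offs need not be competitors. We replace them by a filling theorem: a loop with positive action in ${\mathbb C}^2$ bounds a symplectic disc with a scale invariant lower bound for $\cos\alpha$. It takes the place of the isoperimetric inequality of Gromov and Allcock (\cite{Al}) for isotropic discs, which is used in \cite{SW}, and it allows us to run the blow-up method of Evans (\cite{Ev}). Main Theorem B rests on the fact that $\tan\frac\alpha2\exp(\frac{\beta}{\cos\alpha})$ is the norm of a holomorphic section of the canonical bundle along the surface. This leads to an estimate of $\cos\alpha$ which can be integrated up to $\beta=\infty$.

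The paper is arranged in the following way. In Section 2 we find a weak minimizer, and in Section 3 we prove the filling theorem. In Section 4 we prove the regularity of minimizers and Main Theorem A. Section 5 contains the estimates of the K\"ahler angle, and Section 6 the proof of Main Theorem B. The appendix proves a weak compactness theorem used in both parts.

\vspace{.1in}

\section{Existence of Weak Minimizers}

In this section we set up the variational problem and solve it in a Sobolev class. The letters $C$ and $c$ denote positive constants, and $a\asymp b$ means $cb\leq a\leq Cb$.

Embed $M$ isometrically in some ${\mathbb R}^N$. For a $W^{1,2}$ map $u$ from a Riemann surface to $M$, set in a conformal coordinate $z=x+iy$
$$e(u)=\tfrac12(|u_x|^2+|u_y|^2),\qquad w(u)=\omega(u_x,u_y).$$
Then $|w|\leq|u_x\wedge u_y|\leq e$. These densities are integrated against $dxdy$, and $D_r(z)$ is a coordinate disc. If the surface $S$ is closed, integration of closed $2$-forms defines a class $[u]\in H_2(M,{\mathbb R})$. It belongs to the lattice of integral classes, because smooth maps are dense in $W^{1,2}(S,M)$ (\cite{SU}).

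Let $\vartheta$ be a closed $2$-form and $\Gamma$ a loop of small length $|\Gamma|$. We write ${\mathcal A}_\vartheta(\Gamma)$ for the integral over $\Gamma$ of a primitive of $\vartheta$ on a small convex ball containing $\Gamma$. Then $|{\mathcal A}_\vartheta(\Gamma)|\leq C_\vartheta|\Gamma|^2$. The number ${\mathcal A}_\omega(\Gamma)$ is the {\em action} of $\Gamma$.

\begin{lemma}\label{lem-iso}
There is $\varepsilon_0=\varepsilon_0(M)>0$ with the following property. Let $\Omega$ be a compact Riemann surface, possibly with boundary, and let $u\in W^{1,2}(\Omega,M)$ have boundary loops $\Gamma_j$ of class $W^{1,2}$. Suppose $\int_\Omega e(u)\leq\varepsilon_0$. Then for every closed $2$-form $\vartheta$,
\begin{equation}\label{iso}
\Big|\int_\Omega u^*\vartheta\Big|\leq C_\vartheta\sum_j|\Gamma_j|^2 .
\end{equation}
If also $\sum|\Gamma_j|^2\leq\varepsilon_0$, then $\int_\Omega u^*\vartheta=\sum{\mathcal A}_\vartheta(\Gamma_j)$.
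\end{lemma}

\textbf{Proof:} If $\sum|\Gamma_j|^2>\varepsilon_0$, then (\ref{iso}) is trivial. Otherwise cone off each loop in normal coordinates. The resulting closed surface has area at most $C\varepsilon_0$. Its class lies in a lattice, so it is zero when $\varepsilon_0$ is small. Both statements follow.
\hfill Q.E.D.

\vspace{.1in}

The next theorem is proved in the appendix.

\begin{theorem}\label{thm-weak}
Let $S_i$ be closed Riemann surfaces of genus at most $g_0$ with a bounded number of components. Let $u_i\in W^{1,2}(S_i,M)$ have bounded energy and $[u_i]=A$. After passing to a subsequence, there are a closed Riemann surface $S$ of genus at most $g_0$, a finite set $P\subset S$, a map $u\in W^{1,2}(S,M)$, and embeddings into $S_i$ of open sets exhausting $S\setminus P$, under which:

(a) the complex structures converge in $C^\infty_{loc}(S\setminus P)$, and $u_i\to u$ weakly in $W^{1,2}_{loc}(S\setminus P)$;

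(b) every point of $S\setminus P$ has a neighborhood on which $u_i$ has energy less than $\varepsilon_0$ for large $i$;

(c) $u_i^*\vartheta\to u^*\vartheta$ weakly as measures on $S\setminus P$ for every closed $2$-form $\vartheta$, and $[u]=A$.
\end{theorem}

For $e\geq0$ and $w\in{\mathbb R}$, put
\begin{equation}\label{Phi}
\Phi(e,w)=\sup_{s\geq0}\left((1+\beta)s^\beta e-\beta s^{1+\beta}w\right).
\end{equation}
If $w>0$, the supremum is attained at $s=e/w$ and equals $e^{1+\beta}/w^\beta$. Also $\Phi(0,0)=0$, and $\Phi=\infty$ in all other cases. We define
$$E_\beta(u)=\int_S\Phi(e(u),w(u)),\qquad L_\beta(u)=\int_S\Phi(|u_x\wedge u_y|,w(u)).$$
The second formula extends the functional of the introduction. We have $E_\beta\geq L_\beta$, with equality for weakly conformal maps, and $E_\beta(u)\geq\int e(u)$. If $E_\beta(u)<\infty$, then at almost every point either $w(u)>0$ or $\nabla u=0$.

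Let ${\mathcal C}$ be the set of pairs $(S,u)$, where $S$ is a closed Riemann surface of genus at most $g_0$, $u\in W^{1,2}(S,M)$ and $[u]=A$.

\begin{theorem}\label{thm-min}
Under the assumptions of Main Theorem A, $E_\beta$ attains a finite minimum on ${\mathcal C}$. Every minimizer $u$ is weakly conformal, and $L_\beta(u)\leq L_\beta(v)$ for all $v\in{\mathcal C}$ with $E_\beta(v)<\infty$.
\end{theorem}

\textbf{Proof:} The given immersion shows that the infimum is finite. Take a minimizing sequence $(S_i,u_i)$ and discard the constant components. Each remaining component has $\int w>0$, so its energy exceeds $\varepsilon_0$ by Lemma \ref{lem-iso}. Hence the number of components is bounded, and Theorem \ref{thm-weak} gives a limit $(S,u)\in{\mathcal C}$. For $0\leq s\in C_c(S\setminus P)$, properties (a) and (c) and formula (\ref{Phi}) give
$$\int_S\left((1+\beta)s^\beta e(u)-\beta s^{1+\beta}w(u)\right)\leq\liminf_{i\to\infty}E_\beta(u_i).$$
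By dominated convergence this holds for all bounded measurable $s\geq0$. Take $s=\min\{e/w,n\}$ where $w>0$ and $s=n$ elsewhere, and let $n\to\infty$. We get
\begin{equation}\label{lsc}
E_\beta(u)\leq\liminf_{i\to\infty}E_\beta(u_i),
\end{equation}
so $u$ is a minimizer.

Now let $v\in{\mathcal C}$ have finite $E_\beta$. On $G_n=\{0<e(v)\leq nw(v)\}$, the Beltrami coefficient of $v^*\bar g$ is bounded away from $1$ in modulus. By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $\phi$ onto another Riemann surface which has this coefficient on $G_n$ and coefficient zero elsewhere. Then $v\circ\phi^{-1}\in{\mathcal C}$, and
$$E_\beta(v\circ\phi^{-1})=\int_{G_n}\Phi(|v_x\wedge v_y|,w)+\int_{G_n^c}\Phi(e,w)\longrightarrow L_\beta(v)$$
as $n\to\infty$. Thus $L_\beta(u)\leq E_\beta(u)\leq L_\beta(v)$ for every minimizer $u$. For $v=u$ this forces $e(u)=|u_x\wedge u_y|$, which is weak conformality.
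\hfill Q.E.D.

\vspace{.1in}

\section{Filling Theorem for Loops with Positive Action}

In this section we work in ${\mathbb C}^2$ with its standard metric and symplectic form. Let $Q$ be a plane domain which, after scaling, is the image of a square under an orientation preserving bi-Lipschitz map. For $\Gamma\in W^{1,2}(\partial Q,{\mathbb C}^2)$, set
$${\mathcal E}(\Gamma)={\rm diam}\,Q\int_{\partial Q}|\Gamma'|^2ds .$$

\begin{theorem}\label{thm-fill}
If $\Gamma$ has action ${\mathcal A}>0$, then it has an extension $v\in W^{1,2}(Q,{\mathbb C}^2)\cap C^0(\bar Q)$ with
$$e(v)\leq C\frac{{\mathcal E}(\Gamma)}{{\mathcal A}}\,w(v)\quad a.e.,\qquad {\rm osc}\,v\leq C\sqrt{{\mathcal E}(\Gamma)}.$$
The constant $C$ depends only on the bi-Lipschitz constant of $Q$.
\end{theorem}

Write $v=p+iq$, where $p$ and $q$ take values in ${\mathbb R}^2$. Then
$$w(p+iq)\,dx\wedge dy=dp_1\wedge dq_1+dp_2\wedge dq_2,$$
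which is linear in $q$. We will choose a folded piecewise affine map $p$ and then solve a linear equation for $q$. The following lemma moves symplectic area from a triangle to its neighbor, whether or not $p$ is folded along the common side. The subdivision in its proof is modelled on the Powell-Sabin split (\cite{PS}).

\begin{lemma}\label{lem-move}
Let $T$ and $T'$ be plane triangles with disjoint interiors and a common side. Let $p:T\cup T'\to{\mathbb R}^2$ be continuous, and affine on each triangle. Suppose that the sides and heights of both triangles are $\asymp d$, and that the singular values of $dp$ are $\asymp\ell/d$. Then there is a Lipschitz map $q:{\mathbb R}^2\to{\mathbb R}^2$ supported in $T\cup T'$, with $|q|+d|\nabla q|\leq C/\ell$, such that
$$w(p+iq)=\frac1{|T|}\ \ on\ T,\qquad w(p+iq)=-\frac1{|T'|}\ \ on\ T'.$$
\end{lemma}

\textbf{Proof:} By scaling we may assume $d=\ell=1$. For a function $\phi$ and a vector $\nu\in{\mathbb R}^2$,
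$$w(p+i\phi\nu)\,dx\wedge dy=d\langle\nu,p\rangle\wedge d\phi .$$
Let $[z_1,z_2]$ be the common side, $m$ its midpoint, and $\nu=p(z_2)-p(z_1)$. Choose $n\in T$ and $n'\in T'$, at distance at least $c$ from the sides, such that $p(n)-p(m)$ and $p(n')-p(m)$ are orthogonal to $\nu$.

On the triangle $z_1z_2n$ use the coordinates $z=m+s(z_2-m)+t(n-m)$, and put $\phi=1-|s|-t$. Do the same on $z_1z_2n'$, and put $\phi=0$ elsewhere. On each of these two triangles,
$$d\langle\nu,p\rangle\wedge d\phi=-\tfrac12|\nu|^2ds\wedge dt,$$
and the two coordinate systems have opposite orientations. So a bounded multiple of $\phi\nu$ gives a function $w$ which is constant on $z_1z_2n$ with integral $1$, constant on $z_1z_2n'$ with integral $-1$, and zero elsewhere.

It remains to spread $w$ evenly. The point $n$ divides $T$ into three triangles. Let $\phi_n$ be affine on each of them, with $\phi_n(n)=1$ and $\phi_n=0$ on $\partial T$. The linear map $\nu'\mapsto w(p+i\phi_n\nu')$ is injective, because $dp$ is invertible and the three values of $d\phi_n$ span the plane. It sends ${\mathbb R}^2$ into the two dimensional space of functions which are constant on the three triangles and have integral zero. Hence it is onto, and its inverse is uniformly bounded by compactness of the data. Adding a suitable $\phi_n\nu'$ makes $w$ constant on $T$. We treat $T'$ in the same way.
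\hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Theorem \ref{thm-fill}:} We may assume that $Q$ is the open unit square. Let $d(z)={\rm dist}(z,\partial Q)$, and set
$$h(z)=\int_{\partial Q}\frac{d(z)}{|z-\xi|^2}|\Gamma'(\xi)|^2ds(\xi),\qquad \ell(z)=d(z)\sqrt{h(z)}.$$
Then $h>0$, $\int_Qh\asymp{\mathcal E}(\Gamma)$ and $\ell^2\leq d\,{\mathcal E}(\Gamma)$. We need three more properties.

\vspace{.05in}

(i) If $d(z')\asymp d(z)$ and $|z-z'|\leq Cd(z)$, then $h(z')\asymp h(z)$.

(ii) If $\xi,\xi'\in\partial Q$ are within $Cd(z)$ of $z$, then $|\Gamma(\xi)-\Gamma(\xi')|\leq C\ell(z)$.

(iii) For $R\geq1$ we have $\int_{Q\cap D_{Rd(z)}(z)}h\leq C(R)\ell(z)^2$.

\vspace{.05in}

\noindent The first is clear, and the second is the Cauchy-Schwarz inequality. By Fubini's theorem, the third reduces to
$$\int_{Q\cap D_{Rd(z)}(z)}\frac{d(z')}{|z'-\xi|^2}dx'dy'\leq C(R)\frac{d(z)^3}{|z-\xi|^2}.$$
If $|z-\xi|\geq2Rd(z)$, the integrand is at most $C(R)d(z)|z-\xi|^{-2}$. Otherwise we bound it by $|z'-\xi|^{-1}$, whose integral is at most $C(R)d(z)$. This proves (iii).

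\vspace{.05in}

{\em Step 1. A folded extension.} Decompose $Q$ into dyadic Whitney squares. Regard them as a cell complex whose vertices are all the corners, and take the barycentric subdivision. We obtain a locally finite triangulation of $Q$ by triangles of finitely many shapes, with diameters $\asymp d$. Each triangle has one vertex of type $0$ (a corner), one of type $1$ (a midpoint) and one of type $2$ (a center).

Let ${\bf e}_0=0$, and let ${\bf e}_1,{\bf e}_2$ be the standard basis of ${\mathbb R}^2\subset{\mathbb C}^2$. At a vertex $z$ of type $j$, choose a nearest point $z^*\in\partial Q$ and set
$$v_0(z)=\Gamma(z^*)+\Lambda\ell(z){\bf e}_j .$$
Extend $v_0=p+iq_0$ affinely to the triangles. By (i) and (ii), on a triangle with vertices $z_0,z_1,z_2$ of types $0,1,2$,
$$p(z_j)-p(z_0)=\Lambda\ell(z_j){\bf e}_j+O(\ell(z_0)),\qquad j=1,2,$$
and the error does not depend on $\Lambda$. We fix a large absolute constant $\Lambda$. Then both singular values of $dp$ are $\asymp\ell/d$, and $|\nabla v_0|^2\leq Ch$. Since $\ell\to0$ at $\partial Q$, the map $v_0$ is a continuous $W^{1,2}$ extension of $\Gamma$. By Stokes' theorem, $\int_Qw(v_0)={\mathcal A}$.

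\vspace{.05in}

{\em Step 2. The correction.} Let $\bar h$ be equal on each triangle to the mean of $h$ there. Put
$$\kappa=\frac{{\mathcal A}}{\int_Qh}\asymp\frac{{\mathcal A}}{{\mathcal E}(\Gamma)}\leq C,\qquad \chi=\kappa\bar h-w(v_0).$$
Then $\chi$ is constant on each triangle, $|\chi|\leq Ch$, and $\int_Q\chi=0$.

Fix a point $o$ with $d(o)\geq\frac14$ which lies on no line containing an edge. The {\em shadow} of an edge $I$ is
$$Sh(I)=\{z'\in Q\mid [o,z']\cap I\neq\emptyset\}.$$
If $z\in[o,z']$, the concavity of $d$ gives $d(z)\geq\frac{|z-z'|}{|o-z'|}d(o)$, so that $|z-z'|\leq Cd(z)$. By (iii), therefore,
\begin{equation}\label{shadow}
\Big|\int_{Sh(I)}\chi\Big|\leq C\ell(z)^2\qquad for\ z\in I.
\end{equation}
Let $q_I$ be given by Lemma \ref{lem-move} for the two triangles adjacent to $I$, where $T'$ is the one on the same side of $I$ as $o$. Define
$$v=v_0+i\sum_I\Big(\int_{Sh(I)}\chi\Big)q_I .$$
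At most three terms are nonzero on each triangle. By (\ref{shadow}), $|v-v_0|\leq C\ell$ and $|\nabla v|^2\leq Ch$. Hence $v$ is a continuous $W^{1,2}$ extension of $\Gamma$ with the required oscillation.

Let $T$ be a triangle. If $o\notin T$, then the characteristic function of $T$ equals almost everywhere the sum of those of the shadows of its sides facing $o$, minus the sum of those of the shadows of its other sides. If $o\in T$, then the three shadows partition $Q\setminus T$, and $-\int_{Q\setminus T}\chi=\int_T\chi$. In both cases
$$\int_T(w(v)-w(v_0))=\int_T\chi .$$
The integrands are constant on $T$, so $w(v)=\kappa\bar h$. Since $e(v)\leq C\bar h$, the theorem follows.
\hfill Q.E.D.

\vspace{.1in}

\section{Regularity of Minimizers}

In this section we prove Main Theorem A. Let $(S,u)$ be a minimizer given by Theorem \ref{thm-min}. We begin with continuity.

\begin{theorem}\label{thm-holder}
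There are $\gamma\in(0,1)$ and $C$, depending only on $M$, such that if $\int_{D_{2R}}e(u)\leq\varepsilon_0$, then
\begin{equation}\label{holder}
|u(z)-u(z')|^2\leq C\left(\frac{|z-z'|}{R}\right)^{2\gamma}\int_{D_{2R}}e(u)\qquad for\ z,z'\in D_R.
\end{equation}
\end{theorem}

\textbf{Proof:} For a disc $D_r(z)\subset D_{2R}$, let $E(r)=\int_{D_r(z)}e(u)$ and $\Gamma_r=u|_{\partial D_r(z)}$. For almost every $r$ the loop $\Gamma_r$ is in $W^{1,2}$, and ${\mathcal E}(\Gamma_r)\leq4rE'(r)$. We claim that $E(r)\leq C{\mathcal E}(\Gamma_r)$.

This is trivial unless $E(r)>0$ and ${\mathcal E}(\Gamma_r)$ is smaller than a constant depending on $M$. In that case $\Gamma_r$ lies well inside one of finitely many fixed Darboux charts, and by Lemma \ref{lem-iso} its action is ${\mathcal A}=\int_{D_r(z)}w(u)>0$. Replace $u$ on the disc by the map $v$ of Theorem \ref{thm-fill}. By Lemma \ref{lem-iso} and Stokes' theorem, the homology class does not change. H\"older's inequality and the minimality of $u$ give
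$$\frac{E(r)^{1+\beta}}{{\mathcal A}^\beta}\leq\int_{D_r(z)}\Phi(e(u),w(u))\leq\int_{D_r(z)}\Phi(e(v),w(v))\leq\frac{(C{\mathcal E}(\Gamma_r))^{1+\beta}}{{\mathcal A}^\beta}.$$
This proves the claim, with a constant independent of $\beta$. Thus $E(r)\leq CrE'(r)$, and $r^{-2\gamma}E(r)$ is nondecreasing for some $\gamma\in(0,1)$. Morrey's Dirichlet growth theorem gives (\ref{holder}).
\hfill Q.E.D.

\vspace{.1in}

Now fix a coordinate disc $D$ on which $u$ is $\gamma$-H\"older continuous and which is mapped well inside a Darboux chart. In this chart $w(\xi)$ is a fixed quadratic form on the space of $4\times2$ matrices. We write $(\nabla u)_{z,r}$ for the mean of $\nabla u$ on $D_r(z)$, and define the {\em excess}
$$U(z,r)=\fint_{D_r(z)}|\nabla u-(\nabla u)_{z,r}|^2+r^{\gamma/2}.$$

\begin{theorem}\label{thm-excess}
Let ${\mathcal K}$ be a compact set of matrices on which $w>0$. There are $\theta\in(0,\frac14)$ and $\varepsilon>0$ such that, if $D_r(z)\subset D$, $(\nabla u)_{z,r}\in{\mathcal K}$ and $U(z,r)\leq\varepsilon$, then
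$$U(z,\theta r)\leq\tfrac12U(z,r).$$
\end{theorem}

\textbf{Proof:} Constants may now depend on $\beta$ and ${\mathcal K}$. We will choose $\theta$ at the end. Suppose that the statement fails on discs $D_{r_k}(z_k)$ with $\epsilon_k^2=U(z_k,r_k)\to0$. Put $\xi_k=(\nabla u)_{z_k,r_k}$, and define $\varphi_k$, with mean zero on $D_1$, by
$$u(z_k+r_kz)=const+r_k\left(\xi_kz+\epsilon_k\varphi_k(z)\right).$$
Then $\fint_{D_1}|\nabla\varphi_k|^2\leq1$ and $r_k^\gamma\leq\epsilon_k^4$. Passing to a subsequence, we may assume that $\xi_k$ and $u(z_k)$ converge, and that $\varphi_k\to\varphi$ weakly in $W^{1,2}(D_1)$. By Fatou's lemma we may also assume, for some $\rho\in(\frac12,1)$, that $\varphi_k$ is bounded in $W^{1,2}(\partial D_\rho)$ and converges uniformly to $\varphi$ on $\partial D_\rho$.

\vspace{.05in}

{\em Step 1. The frozen integrand.} Let $e_k(\xi)$ be the energy density for the constant metric $\bar g(u(z_k))$, and let $G_k(\xi)=\Phi(e_k(\xi),w(\xi))$. Put
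$$s_k=\frac{e_k(\xi_k)}{w(\xi_k)}\geq1,\qquad a_k=(1+\beta)s_k^\beta,\qquad b_k=\beta s_k^{1+\beta}.$$
By (\ref{Phi}), $G_k$ lies above the quadratic form $a_ke_k-b_kw$ and touches it at $\xi_k$. Hence
$$R_k(\eta):=G_k(\xi_k+\eta)-G_k(\xi_k)-DG_k(\xi_k)\eta+b_kw(\eta)$$
satisfies
\begin{equation}\label{coercive}
R_k(\eta)\geq a_ke_k(\eta)\geq c|\eta|^2\qquad for\ all\ \eta .
\end{equation}
Since $G_k$ is smooth near ${\mathcal K}$, there is a quadratic form $R_\infty(\eta)\asymp|\eta|^2$ such that
\begin{equation}\label{taylor}
R_k(\eta)=R_\infty(\eta)+o(|\eta|^2)\qquad as\ k\to\infty\ and\ \eta\to0 .
\end{equation}

Let $v$ be any $W^{1,2}$ map on $D_\rho$ with boundary values $\xi_kz+\epsilon_k\varphi_k$ and with ${\rm osc}\,v+\int G_k(\nabla v)\leq C$. Scaled back, it is a competitor for $u$, and both maps stay within $Cr_k^\gamma$ of $u(z_k)$. Freezing the metric changes $e$ by a factor $1+O(r_k^\gamma)$ and does not change $w$. Moreover, the integrals of the terms which we added to $G_k$ depend only on the boundary values. Therefore the minimality of $u$ gives
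\begin{equation}\label{compare}
\int_{D_\rho}R_k(\epsilon_k\nabla\varphi_k)\leq\int_{D_\rho}R_k(\nabla v-\xi_k)+C\epsilon_k^4 .
\end{equation}

\vspace{.05in}

{\em Step 2. The competitors.} We claim that for every $\psi\in\varphi+W^{1,2}_0(D_\rho)$,
\begin{equation}\label{upper}
\limsup_{k\to\infty}\epsilon_k^{-2}\int_{D_\rho}R_k(\epsilon_k\nabla\varphi_k)\leq\int_{D_\rho}R_\infty(\nabla\psi).
\end{equation}
Let $I_j$ be the maximal dyadic arcs of $\partial D_\rho$ on which the mean of $|\varphi_k'|^2$ exceeds $\epsilon_k^{-3/2}$. For large $k$,
$$\sum_j|I_j|\leq C\epsilon_k^{3/2},\qquad \fint_{I_j}|\varphi_k'|^2\leq2\epsilon_k^{-3/2},$$
and $|\varphi_k'|^2\leq\epsilon_k^{-3/2}$ almost everywhere outside these arcs. Replace $\varphi_k$ on each $I_j$ by the linear interpolation of its end values. The new loop $\tilde\varphi_k$ is bounded in $W^{1,2}$, converges uniformly to $\varphi$, and has Lipschitz constant at most $C\epsilon_k^{-3/4}$.

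For the moment let $\psi$ be any Lipschitz map on $\bar D_\rho$, and fix $s\in(0,\frac12)$. Set $\psi_k(z)=\psi(\frac z{1-s})$ on $D_{(1-s)\rho}$. On the remaining annulus, interpolate linearly along rays so that $\psi_k=\tilde\varphi_k$ on $\partial D_\rho$. Then $\epsilon_k\|\nabla\psi_k\|_{L^\infty}\to0$.

To restore the boundary values, consider the disjoint boxes
$$Q_j=\{z\mid \rho z/|z|\in I_j,\ \rho-|I_j|<|z|<\rho\}.$$
Let $\Gamma_j$ be the loop which equals $\xi_kz+\epsilon_k\varphi_k$ on $I_j$, and $\xi_kz+\epsilon_k\psi_k$ on the other three sides of $Q_j$. The mean of $|(\Gamma_j-\xi_kz)'|^2$ on $\partial Q_j$ tends to zero, uniformly in $j$. Hence
$${\mathcal E}(\Gamma_j)\leq C|I_j|^2,\qquad {\mathcal A}_\omega(\Gamma_j)=w(\xi_k)|Q_j|+o(|I_j|^2)\asymp|I_j|^2 .$$
Let $v_k$ be the extension of $\Gamma_j$ given by Theorem \ref{thm-fill} on each $Q_j$, and let $v_k=\xi_kz+\epsilon_k\psi_k$ elsewhere. On $Q_j$ we have $e(v_k)\leq Cw(v_k)$ and $\int_{Q_j}w(v_k)\leq C|I_j|^2$. It follows that
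$$\sum_j\int_{Q_j}\left(G_k(\nabla v_k)+R_k(\nabla v_k-\xi_k)\right)\leq C\sum_j|I_j|^2\leq C\epsilon_k^3 .$$
So $v_k$ can be used in (\ref{compare}). Applying (\ref{taylor}) outside the boxes, we see that the left side of (\ref{upper}) is at most
$$\int_{D_\rho}R_\infty(\nabla\psi)+Cs\Big(1+\int_{\partial D_\rho}|\psi'|^2\Big)+\frac Cs\int_{\partial D_\rho}|\psi-\varphi|^2 .$$
A map in $\varphi+W^{1,2}_0(D_\rho)$ is the sum of the cone over $\varphi|_{\partial D_\rho}$ and an element of $W^{1,2}_0$. It is therefore a $W^{1,2}$ limit of Lipschitz maps whose traces converge in $W^{1,2}(\partial D_\rho)$. We pass to this limit and then let $s\to0$. This proves (\ref{upper}).

\vspace{.05in}

{\em Step 3. Strong convergence.} Let $B_k=\{z\in D_\rho\mid|\nabla\varphi_k|>\epsilon_k^{-1/2}\}$. Since $|B_k|\to0$, the fields $\eta_k={\bf 1}_{D_\rho\setminus B_k}\nabla\varphi_k$ converge weakly to $\nabla\varphi$ in $L^2(D_\rho)$. By (\ref{coercive}) and (\ref{taylor}),
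$$\epsilon_k^{-2}\int_{D_\rho}R_k(\epsilon_k\nabla\varphi_k)\geq\int_{D_\rho}R_\infty(\eta_k)+c\int_{B_k}|\nabla\varphi_k|^2-o(1).$$
Together with (\ref{upper}), this shows that $\varphi$ minimizes $\int_{D_\rho}R_\infty(\nabla\varphi)$ for its boundary values. Taking $\psi=\varphi$, we also see that $\eta_k\to\nabla\varphi$ strongly and $\int_{B_k}|\nabla\varphi_k|^2\to0$. Thus $\nabla\varphi_k\to\nabla\varphi$ in $L^2(D_\rho)$.

The map $\varphi$ solves a strongly elliptic system with constant coefficients. By the interior estimates for such systems,
$$\limsup_{k\to\infty}\frac{U(z_k,\theta r_k)}{U(z_k,r_k)}\leq\fint_{D_\theta}|\nabla\varphi-(\nabla\varphi)_{0,\theta}|^2+\theta^{\gamma/2}\leq C_*\theta^2+\theta^{\gamma/2},$$
where $C_*$ depends only on $M$, $\beta$ and ${\mathcal K}$. If $\theta$ is chosen so that the right side is less than $\frac12$, we have a contradiction.
\hfill Q.E.D.

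\vspace{.1in}

\textbf{Proof of Main Theorem A:} Theorem \ref{thm-min} gives a weakly conformal minimizer satisfying (3), and it is H\"older continuous by Theorem \ref{thm-holder}. Let $S\setminus Z$ be the set of points near which $u$ is a smooth symplectic immersion. Small variations supported in this set have finite $E_\beta$, so Theorem \ref{thm-min} gives (1).

Let $z_0$ be an $L^2$ Lebesgue point of $\nabla u$ at which $\xi_0=\nabla u(z_0)$ has $w(\xi_0)>0$. Let ${\mathcal K}\subset\{w>0\}$ be a closed ball centered at $\xi_0$. For a small fixed $r$ and all $z$ near $z_0$, both $U(z,r)$ and $|(\nabla u)_{z,r}-\xi_0|$ are as small as we wish. Since
$$|(\nabla u)_{z,\theta r}-(\nabla u)_{z,r}|\leq\theta^{-1}U(z,r)^{1/2},$$
Theorem \ref{thm-excess} can be iterated, and the means stay in ${\mathcal K}$. We obtain $U(z,\theta^nr)\leq2^{-n}U(z,r)$ for all $n$. By Campanato's theorem, $\nabla u$ is H\"older continuous near $z_0$, with values in ${\mathcal K}$.

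There $u$ is a weak solution of the Euler-Lagrange system of $E_\beta$. This system has smooth coefficients. It satisfies the Legendre-Hadamard condition by (\ref{coercive}), because $w$ vanishes on matrices of rank one. By Schauder theory $u$ is smooth near $z_0$, so $z_0\notin Z$. We conclude that $\nabla u=0$ almost everywhere on $Z$.

Finally, in each of finitely many charts, cover $Z$ by the squares of a grid of side $r$. By (\ref{holder}), the sum of the squared diameters of their images is at most $C\int_{\{{\rm dist}(\cdot,Z)<Cr\}}e(u)$. As $r\to0$ this tends to $C\int_Ze(u)=0$. Hence ${\mathcal H}^2(u(Z))=0$.
\hfill Q.E.D.

\vspace{.1in}

As in Ahlfors' approach to Teichm\"uller's theorem (\cite{Ah}), letting $\beta\to\infty$ solves an extremal problem. For $v\in{\mathcal C}$, let $K(v)\in[1,\infty]$ be the least constant with $e(v)\leq K(v)w(v)$. For a conformal symplectic immersion, this is the maximum of $\frac1{\cos\alpha}$.

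\begin{corollary}\label{cor-extremal}
Let $u_\beta$ minimize $E_\beta$ in ${\mathcal C}$ and have no constant components. Along a subsequence of any sequence $\beta_i\to\infty$, these maps converge as in Theorem \ref{thm-weak} to a minimizer of $K$ in ${\mathcal C}$. If this limit is holomorphic, then so is every $u_\beta$.
\end{corollary}

\textbf{Proof:} Let $K_*=\inf_{\mathcal C}K<\infty$. Then $E_\beta(u_\beta)\leq K_*^{1+\beta}\omega(A)$. By H\"older's inequality, the energies are at most $K_*\omega(A)$, and $E_{\beta'}(u_\beta)\leq K_*^{1+\beta'}\omega(A)$ for $\beta'\leq\beta$. By (\ref{lsc}), a limit $u_\infty$ satisfies the latter bound for every $\beta'$, so $K(u_\infty)\leq K_*$. If $K_*=1$, then $E_\beta(u_\beta)\leq\omega(A)$, which forces $e(u_\beta)=w(u_\beta)$.
\hfill Q.E.D.

\vspace{.1in}

\section{Estimates of the K\"ahler Angle along a Deformation}

In this section we estimate the K\"ahler angle of smooth critical surfaces, keeping track of the dependence on $\beta$. We write
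$$f=\frac1{\cos\alpha},\qquad t=\log\tan\frac\alpha2+\beta f,$$
and we denote by $Ric$ the Ricci form and by $K_M$ the canonical bundle of $M$.

Let $u$ be a conformal symplectic immersion. Regard $u^*TM$ as a complex bundle with $i=J$, with Hermitian product $(\cdot,\cdot)$ linear in the first argument. Put
$$X=\tfrac12(u_x-Ju_y),\qquad Y=\tfrac12(u_x+Ju_y).$$
Then $e=|X|^2+|Y|^2$ and $w=|X|^2-|Y|^2$, and conformality means $(X,Y)=0$. The section
$$\sigma=\frac{X\wedge Y}{|X|^2}$$
of $u^*K_M^{-1}$ does not depend on the coordinate, and $|\sigma|=\tan\frac\alpha2$. Let $\bar\sigma=(\cdot,\sigma)$ be the dual section of $u^*K_M$.

\begin{theorem}\label{thm-zeta}
On a $\beta$-symplectic critical surface, $\zeta=\exp(\beta f)\bar\sigma$ is a holomorphic section of $u^*K_M$ for the pulled back connection. Away from the zeros of $\zeta$, the function $t=\log|\zeta|$ satisfies
\begin{equation}\label{poisson}
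\Delta t\,d\mu=u^*Ric .
\end{equation}
Moreover,
\begin{equation}\label{mcf}
\omega({\bf H},\cdot)|_\Sigma=\beta\sin^2\alpha*df .
\end{equation}
\end{theorem}

For $\beta=0$ the holomorphic section is classical (\cite{ES}, \cite{Wo}). Equation (\ref{poisson}) is equivalent to the equation for $\Delta\cos\alpha$ in \cite{HLS1}.

\vspace{.1in}

\textbf{Proof:} Let $D=\frac12(\nabla_x-J\nabla_y)$ and $\bar D=\frac12(\nabla_x+J\nabla_y)$. Since the connection has no torsion and $J$ is parallel,
$$\bar DX=DY=\tau:=\tfrac14e{\bf H},$$
and a variation field $V$ changes $X$ and $Y$ by $DV$ and $\bar DV$. As $E_\beta-L_\beta$ is nonnegative and vanishes at $u$, the map $u$ is also critical for $E_\beta$. With $a=(1+\beta)f^\beta$ and $b=\beta f^{1+\beta}$, the first variation is
$$\int(a\,\delta e-b\,\delta w)=\int\left((a-b)\,\delta|X|^2+(a+b)\,\delta|Y|^2\right).$$
Therefore $\bar D((a-b)X)+D((a+b)Y)=0$. Using $da=\beta a\cos\alpha\,df$ and $db=\beta a\,df$, we find
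\begin{equation}\label{tau}
\tau=\frac\beta2\left((1-\cos\alpha)f_{\bar z}X-(1+\cos\alpha)f_zY\right).
\end{equation}
Since the bundle has rank two and $Y\perp X$, we have $DX\wedge Y=(DX,X)\sigma$. Also $\partial_z|X|^2=(DX,X)+(X,\tau)$. Hence
$$D\sigma=\frac{X\wedge\tau-(X,\tau)\sigma}{|X|^2}=-\frac\beta2\left((1+\cos\alpha)+(1-\cos\alpha)\right)f_z\sigma=-\beta f_z\sigma .$$
This says that $\bar D\zeta=0$. Then (\ref{poisson}) is the Poincar\'e-Lelong formula.

Finally, $u_x=X+Y$, and
$$(1-\cos\alpha)|X|^2=(1+\cos\alpha)|Y|^2=\tfrac12e\sin^2\alpha .$$
So (\ref{tau}) gives $\omega({\bf H},u_x)=\frac4e{\rm Re}\,(i\tau,X+Y)=-\beta\sin^2\alpha\,f_y$. This holds in every conformal coordinate, which proves (\ref{mcf}).
\hfill Q.E.D.

\vspace{.1in}

We can now see that the singular set in Main Theorem A is needed.

\begin{corollary}\label{cor-sing}
Let $M=S^2\times S^2$ be the product of two unit spheres, and let $A$ have bidegree $(2,-1)$. For every map given by Main Theorem A, either $Z$ is infinite or $\inf_{S\setminus Z}\cos\alpha=0$. In particular $Z\neq\emptyset$.
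\end{corollary}

\textbf{Proof:} Suppose not. Here $Ric=\omega$. On a nonholomorphic component, $t$ is then subharmonic and bounded above on a closed surface with finitely many punctures. Hence it is constant, contradicting (\ref{poisson}). So $u$ is holomorphic, and both its degrees are nonnegative, a contradiction.
\hfill Q.E.D.

\vspace{.1in}

The next estimate replaces the Moser iteration of \cite{HLS2} by a level set argument in the manner of Talenti (\cite{Ta}). Because the right side of (\ref{poisson}) is a closed form, Lemma \ref{lem-iso} gives a constant which depends only on $M$.

\begin{theorem}\label{thm-sup}
Let $\beta>0$, let $\Sigma$ be a closed connected $\beta$-symplectic critical surface, and let $F=\max_\Sigma f$. There are constants $c_0$ and $C_0$, depending only on $M$, such that
\begin{equation}\label{plateau}
Area\Big(\Big\{f\geq F-\frac1{1+\beta}\Big\}\Big)\geq\frac{c_0\beta}{1+\beta},
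\end{equation}
and
\begin{equation}\label{sup}
F^\beta\leq C_0\Big(1+\frac1\beta\Big)L_\beta(\Sigma).
\end{equation}
\end{theorem}

\textbf{Proof:} By Lemma \ref{lem-iso}, $Area(\Sigma)>\varepsilon_0$. This proves (\ref{plateau}) if $\Sigma$ is holomorphic. Otherwise let $t^*=\max t$, $\eta=\frac\beta{1+\beta}$ and $\Omega_s=\{t>s\}$. Both terms of $t$ increase with $\alpha$, so $\beta(F-f)<\eta$ on $\Omega_{t^*-\eta}$. Thus it suffices to show that $Area(\Omega_{t^*-\eta})\geq c_0\eta$, and we may assume that this area is at most $\varepsilon_0$.

Let $s\in(t^*-\eta,t^*)$ be a regular value of $t$, and let $l$ be the length of $\partial\Omega_s$. By (\ref{iso}) with $\vartheta=\omega$, we have $l>0$. By (\ref{poisson}) and (\ref{iso}) with $\vartheta=Ric$,
$$\int_{\partial\Omega_s}|\nabla t|=-\int_{\Omega_s}u^*Ric\leq Cl^2\leq C\int_{\partial\Omega_s}|\nabla t|\int_{\partial\Omega_s}\frac1{|\nabla t|}.$$
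Hence $\int_{\partial\Omega_s}|\nabla t|^{-1}\geq1/C$. Sard's theorem and the coarea formula give $Area(\Omega_{t^*-\eta})\geq\eta/C$, which proves (\ref{plateau}).

On the set in (\ref{plateau}) we have $f\geq\frac\beta{1+\beta}F$, because $F\geq1$. So $f^\beta\geq F^\beta/3$ there, and (\ref{sup}) follows.
\hfill Q.E.D.

\begin{theorem}\label{thm-deform}
Let $\Sigma_\beta$ be as in Main Theorem B, and set
$$m(\beta)=\left(\frac{L_\beta(\Sigma_\beta)}{\omega(A)}\right)^{\frac1{1+\beta}},\qquad F(\beta)=\max_{\Sigma_\beta}f .$$
Then $m$ is nondecreasing, $F$ is bounded, and
\begin{equation}\label{squeeze}
\frac{Area(\Sigma_\beta)}{\omega(A)}\leq m(\beta)\leq F(\beta).
\end{equation}
If $\beta_*=\infty$, then $m$ and $F$ have the same finite limit as $\beta\to\infty$.
\end{theorem}

\textbf{Proof:} The form $d\nu=\omega/\omega(A)$ is a probability measure on $\Sigma_\beta$. The three terms of (\ref{squeeze}) are the norms of $f$ in $L^1(\nu)$, $L^{1+\beta}(\nu)$ and $L^\infty(\nu)$, so the inequalities hold. Since $\Sigma_\beta$ is critical for $L_\beta$, the motion of the surface does not contribute to the derivative, and
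$$\frac d{d\beta}L_\beta(\Sigma_\beta)=\int_{\Sigma_\beta}f^\beta\log f\,d\mu .$$
Put $h=(f/m)^{1+\beta}$, so that $\int h\,d\nu=1$. The last formula becomes
$$\frac d{d\beta}\log m=\frac1{(1+\beta)^2}\int h\log h\,d\nu .$$
The integral is nonnegative by Jensen's inequality, and it is at most $\log\max h$. Therefore
\begin{equation}\label{ode}
0\leq\frac d{d\beta}\log m\leq\frac1{1+\beta}\log\frac Fm .
\end{equation}

Fix $\beta_1\in(\beta_0,\beta_*)$. On $[\beta_0,\beta_1]$ the function $F$ is bounded by continuity. For $\beta\geq\beta_1$, (\ref{sup}) gives $F^\beta\leq C_1m^{1+\beta}$, where $C_1=C_0(1+\frac1{\beta_1})\omega(A)$. In terms of $y=\log(C_1m)$, this reads
\begin{equation}\label{Fm}
0\leq\log\frac Fm\leq\frac y\beta .
\end{equation}
By (\ref{ode}), $y'\leq\frac y{\beta(1+\beta)}$. Integrating, we get $y(\beta)\leq(1+\frac1{\beta_1})y(\beta_1)$ for all $\beta\in[\beta_1,\beta_*)$. So $m$ is bounded, and (\ref{Fm}) gives the remaining statements.
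\hfill Q.E.D.

\vspace{.1in}

\section{Compactness up to $\beta=\infty$}

In this section we prove Main Theorem B. The ellipticity of (\ref{me}) degenerates as $\beta\to\infty$, so we use instead a first order system for the pair $(u,\zeta)$. For finite $\beta_*$, the following theorem is a parametrized form of the compactness theorem of \cite{HLS2}.

\begin{theorem}\label{thm-compact}
Let $u_i:S_i\to M$ be conformal parametrizations of closed connected $\beta_i$-symplectic critical surfaces of class $A$ and genus at most $g_0$. Suppose that $\cos\alpha_i\geq\delta>0$ and $\beta_i\to\beta_*\in(0,\infty]$. Then a subsequence converges as in Theorem \ref{thm-weak} to a H\"older continuous weakly conformal map $u:S\to M$. For a suitable finite set $P$, the convergence is smooth on compact subsets of $S\setminus P$, and the areas converge. On a nonconstant component, $u$ is an immersion outside $P$ and a discrete subset of $S\setminus P$. Furthermore:

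(1) If $\beta_*<\infty$, every nonconstant component is a smooth branched $\beta_*$-symplectic critical surface.

(2) If $\beta_*=\infty$, every nonconstant component has constant K\"ahler angle, and the largest of these angles is $\lim\max\alpha_i$. A component with angle $\alpha>0$ carries, outside $P$, a nowhere zero holomorphic section $\zeta$ of $u^*K_M$ such that
\begin{equation}\label{limit}
\omega({\bf H},\cdot)=\sin^2\alpha*d\log|\zeta| .
\end{equation}
\end{theorem}

\textbf{Proof:} The areas are at most $\omega(A)/\delta$, so Theorem \ref{thm-weak} applies. Near a point of $S\setminus P$ we use holomorphic coordinates on $S_i$ which converge smoothly to one on $S$. We pass to subsequences freely.

\vspace{.05in}

{\em Step 1. Continuity and area.} We have $\delta e(u_i)\leq w(u_i)$. By (\ref{iso}), the energy $E(r)$ of $u_i$ on $D_r(z)$ satisfies $E(r)\leq C\delta^{-1}rE'(r)$ as long as $E(r)\leq\varepsilon_0$. By Theorem \ref{thm-weak}(b), there is thus $\gamma\in(0,1)$ such that, locally uniformly on $S\setminus P$,
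\begin{equation}\label{morrey}
\int_{D_r(z)}|\nabla u_i|^2\leq Cr^{2\gamma}.
\end{equation}
In particular $u_i\to u$ locally uniformly there. By (a) and (c), the inequality $\delta e\leq w$ passes to the limit. So $u$ satisfies (\ref{morrey}) on all of $S$, and it is H\"older continuous.

Let $W$ be the complement in $S$ of small discs around a finite set containing $P$. By (c),
\begin{equation}\label{noloss}
\limsup_{i\to\infty}Area(u_i|_{S_i\setminus W})\leq\frac1\delta\Big(\omega(A)-\int_Ww(u)\Big)=\frac1\delta\int_{S\setminus W}w(u).
\end{equation}
The right side tends to zero as the discs shrink. Hence convergence of the areas will follow from smooth convergence.

\vspace{.05in}

{\em Step 2. The first order system.} Take a unitary basis ${\bf e}_1,{\bf e}_2$ of a tangent space of $M$. For $\sigma=s\,{\bf e}_1\wedge{\bf e}_2$, define the antilinear map
$$B_\sigma(X^1,X^2)=s\,(-\overline{X^2},\overline{X^1}).$$
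The conditions $Y\perp X$ and $X\wedge Y=|X|^2\sigma$ say that $Y=B_\sigma X$. Then $u_x=(1+B_\sigma)X$ and $u_y=J(X-Y)=(1+B_\sigma)JX$. In holomorphic coordinates on $M$, write a holomorphic section of $u^*K_M$ as $\phi\,dz^1\wedge dz^2$. We obtain
\begin{equation}\label{system}
u_y=J_\sigma u_x,\qquad \phi_{\bar z}=\Xi(u,\nabla u)\phi .
\end{equation}
Here $J_\sigma=(1+B_\sigma)J(1+B_\sigma)^{-1}$ is a complex structure depending smoothly on $\sigma$. The function $\Xi$ comes from the connection form, so it is smooth, and linear in $\nabla u$.

Suppose that on a disc $(u,\phi)$ is a weak solution of (\ref{system}), that (\ref{morrey}) holds, and that $\phi$ is bounded. Suppose also that $\sigma=\Theta(u,\phi)$, where $\Theta$ and all its derivatives are bounded near the range of $(u,\phi)$. {\em Then $u$ and $\phi$ are smooth, with interior bounds on all derivatives.} Indeed, $\int_{D_r(z)}|\phi_{\bar z}|\leq Cr^{1+\gamma}$, so Cauchy's formula bounds $\phi$ in $C^{0,\gamma}$. The first equation is then a linear elliptic system for $u$ with $C^{0,\gamma}$ coefficients, and Schauder theory bounds $u$ in $C^{1,\gamma}$. The second equation now bounds $\phi$ in $C^{1,\gamma}$, and we iterate.

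Differentiating the first equation, we see that $u_x$ solves a linear Cauchy-Riemann system. By the Carleman similarity principle (\cite{MS}, Section 2.3), its zeros are isolated unless $u$ is constant.

If infinitely many $u_i$ are holomorphic, these facts with $\sigma=0$ and $\phi=0$ prove the theorem. So we assume that no $\zeta_i$ vanishes identically.

\vspace{.05in}

{\em Step 3. The case $\beta_*<\infty$.} The relation
$$\zeta=\exp\Big(\beta\frac{1+|\sigma|^2}{1-|\sigma|^2}\Big)\bar\sigma$$
is a diffeomorphism from the open unit disc bundle of $K_M^{-1}$ onto $K_M$, depending smoothly on $\beta>0$. Also $|\zeta_i|\leq\exp(\beta_i/\delta)$. By Step 2, $(u_i,\zeta_i)$ converges smoothly on compact subsets of $S\setminus P$. So $u$ solves (\ref{me}) wherever it is an immersion. Near a point of $P$, the limit section is bounded and $u$ satisfies (\ref{morrey}). Hence (\ref{system}) holds weakly across the point, and $u$ is smooth there by Step 2. This proves (1).

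\vspace{.05in}

{\em Step 4. The case $\beta_*=\infty$.} The holomorphic section $\zeta_i$ has at most $-c_1(M)(A)$ zeros. We add their limit points to $P$. Multiply (\ref{poisson}) by $\min\{(t_i-s)^+,T\}$, which vanishes near the zeros, and integrate by parts. For all $s\in{\mathbb R}$ and $T>0$, this gives
\begin{equation}\label{trunc}
\int_{\{s<t_i<s+T\}}|\nabla t_i|^2\leq CT .
\end{equation}
Note that the left side is conformally invariant.

Fix a component of $S\setminus P$ and a closed disc in it, and let $c_i$ be a median of $t_i$ on this disc for the Lebesgue measure. Let $\Omega$ be a relatively compact smooth domain in the component, containing the disc. Each of the functions $\min\{(t_i-c_i)^\pm,T\}$ vanishes on at least half of the disc. By (\ref{trunc}) and the Sobolev-Poincar\'e inequality, their norms in $L^4(\Omega)$ are at most $C\sqrt T$. Hence
$$|\Omega\cap\{|t_i-c_i|\geq T\}|\leq CT^{-2},$$
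and $t_i-c_i$ is bounded in $L^1(\Omega)$. Its coordinate Laplacian is bounded by $Ce(u_i)$, whose local Newtonian potential is bounded by (\ref{morrey}). It follows that $t_i-c_i$ is locally uniformly bounded. In other words, the holomorphic sections $\tilde\zeta_i=\exp(-c_i)\zeta_i$ are locally bounded above and away from zero.

Let $k_\beta:{\mathbb R}\to(0,1)$ be the inverse function of $k\mapsto\log k+\beta\frac{1+k^2}{1-k^2}$, and put $k_i(s)=k_{\beta_i}(s+c_i)$. Then
\begin{equation}\label{sigma}
\bar\sigma_i=k_i(\log|\tilde\zeta_i|)\frac{\tilde\zeta_i}{|\tilde\zeta_i|}.
\end{equation}
We claim that $k_i$ converges in $C^\infty_{loc}({\mathbb R})$ to a constant $k\in[0,1)$. First,
$$0<k_\beta'=\Big(\frac1{k_\beta}+\frac{4\beta k_\beta}{(1-k_\beta^2)^2}\Big)^{-1}\leq\frac1{4\sqrt\beta}.$$
Since $c_i$ is a value of $t_i$ and $\cos\alpha_i\geq\delta$, the numbers $k_i(0)$ stay away from $1$. So a subsequence of $k_i$ converges locally uniformly to a constant $k<1$. Next, $\lambda=\sqrt\beta k_\beta$ solves
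$$\lambda'=\frac{\lambda}{N(\lambda)},\qquad N(\lambda)=1+\frac{4\lambda^2}{(1-\lambda^2/\beta)^2}.$$
For $\beta\geq1$ and $\lambda^2/\beta$ bounded away from $1$, every derivative of $N$ is bounded by a constant times $N$, uniformly in $\beta$. Thus $\lambda/N(\lambda)$ and all its derivatives are bounded. So on bounded intervals, every derivative of $k_i$ of positive order is $O(\beta_i^{-1/2})$. This proves the claim.

By (\ref{sigma}) and Step 2, $(u_i,\tilde\zeta_i)$ converges smoothly on compact sets to a pair $(u,\zeta)$, and $\bar\sigma=k\zeta/|\zeta|$. If $u$ is not constant on the component, its K\"ahler angle is the constant $2\arctan k$. If moreover $k>0$, then
$$\beta_i\,df_i=dt_i-d\log|\sigma_i|\longrightarrow d\log|\zeta| ,$$
and (\ref{limit}) follows from (\ref{mcf}).

\vspace{.05in}

{\em Step 5. The largest angle.} We may assume that $F_i=\max f_i$ converges to $F$. Clearly $\frac1{\cos\alpha}\leq F$ on every nonconstant component. By (\ref{plateau}), the set $\{f_i\geq F_i-\frac1{1+\beta_i}\}$ has area at least $c_0/2$ for large $i$. By (\ref{noloss}), a part of it with area at least $c_0/4$ lies in a fixed compact set $W\subset S\setminus P$. On the part of $W$ which belongs to constant components, the area of $u_i$ tends to zero. So these sets meet $W$ in one nonconstant component for infinitely many $i$, and $\frac1{\cos\alpha}=F$ on that component.
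\hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Main Theorem B:} The uniform bounds are contained in Theorem \ref{thm-deform}. They allow us to apply Theorem \ref{thm-compact}, which gives the convergence and the description of the limit. The form in (\ref{limit}) is coclosed because $\alpha$ is constant, and ${\bf H}=0$ on holomorphic components.

Let $\beta_*=\infty$. By Theorem \ref{thm-deform}, the limit $\alpha_\infty$ exists, and
$$\infty>\frac1{\cos\alpha_\infty}=\lim_{\beta\to\infty}m(\beta)\geq m(\beta_0)\geq\frac{Area(\Sigma_{\beta_0})}{\omega(A)}.$$
This is (\ref{gap}). If $\Sigma_{\beta_0}$ is not holomorphic, the last quotient is larger than $1$, so the limit has a nonconstant component with angle $\alpha_\infty>0$. If that component were minimal, $|\zeta|$ would be constant by (\ref{limit}), and $u^*Ric$ would vanish on it by the Poincar\'e-Lelong formula. This is impossible when $Ric$ is a nonzero multiple of $\omega$.
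\hfill Q.E.D.

\vspace{.1in}

\section{Appendix-Weak Compactness}

Here we prove Theorem \ref{thm-weak}. The argument is a version of the bubbling construction of Sacks-Uhlenbeck (\cite{SaU}) and Parker-Wolfson (\cite{PW}); for maps of bounded distortion, compare Pankka-Pim (\cite{PP}). We include it because our maps satisfy no equation.

\vspace{.1in}

\textbf{Proof of Theorem \ref{thm-weak}:} We may treat the components separately. Their classes form a bounded subset of a lattice, so they are constant along a subsequence. Thus we assume that the $S_i$ are connected and of fixed genus. Put $\varepsilon=\varepsilon_0/1000$.

Mark three points on each $S_i$. By the Deligne-Mumford compactness theorem (see \cite{Hu}), a subsequence converges to a stable marked nodal curve. Let $S$ be its normalization and $P$ the preimage of the nodes. Then $S$ has genus at most $g_0$, and there are embeddings under which the complex structures converge on $S\setminus P$. Each node corresponds to a {\em neck} $[-T_i,T_i]\times S^1\subset S_i$, with $T_i\to\infty$, whose two ends converge to punctured discs at the node. Let $\mu$ be a weak limit on $S\setminus P$ of the energy measures of $u_i$. We will add marked points until the following hold:

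\vspace{.05in}

(i) $\mu$ has no atom of mass larger than $\varepsilon$;

(ii) in each neck, $\limsup\int_{[s_i,s_i+1]\times S^1}e(u_i)\leq\varepsilon$ whenever $T_i-|s_i|\to\infty$.

\vspace{.05in}

\noindent Let $\mu_0$ be the total mass of $\mu$ after removing the atoms of mass larger than $\varepsilon$.

Suppose that (i) fails at $z$. Choose a closed coordinate disc $B$ around $z$ with $\mu(B\setminus\{z\})<\varepsilon/2$. Let $D_{r_i}(z_i)$ be a smallest disc in $B$ on which $u_i$ has energy $\varepsilon/2$. Then $r_i\to0$ and $z_i\to z$. Mark the points $z_i+2r_i$ and $z_i+3r_i$. The new limit curve is the old one with spheres attached at $z$, and one of them has the coordinate $(\,\cdot-z_i)/r_i$. Its closed unit disc contains no node, since at most one old marked point tends to $z$. That disc has mass at least $\varepsilon/2$. By the choice of $r_i$, it has no atom of mass larger than $\varepsilon/2$. So $\mu_0$ has increased by at least $\varepsilon/2$.

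Suppose that (ii) fails. Pass to a subsequence on which the energy of $[s_i,s_i+1]\times S^1$ exceeds $\varepsilon$, and mark a point in this cylinder. A sphere of mass at least $\varepsilon$ is inserted at the node. Either $\mu_0$ increases by at least $\varepsilon$, or (i) fails and the previous step applies. Since $\mu_0$ is bounded by the energy, the process stops.

Now (b) follows from (i). A subsequence of $u_i$ converges weakly on $S\setminus P$ to a bounded map $u$ of finite energy, which belongs to $W^{1,2}(S,M)$. This gives (a).

To prove (c), let $\nu$ be a weak limit of the signed measures $u_i^*\vartheta-u^*\vartheta$. Let $z\in S\setminus P$. For small $r$ and large $i$, the energy of $u_i$ on $D_{2r}(z)$ is less than $2\varepsilon$. By Fatou's lemma, there are $s\in(r,2r)$ with $\mu(\partial D_s(z))=0$ and a subsequence along which $s\int_{\partial D_s(z)}|\nabla u_i|^2\leq10\varepsilon$. These boundary loops converge uniformly, and weakly in $W^{1,2}$, to the trace of $u$. So their values of ${\mathcal A}_\vartheta$ converge, and Lemma \ref{lem-iso} gives $\nu(D_s(z))=0$. Thus every point is the center of arbitrarily small discs of $\nu$-measure zero. By the Besicovitch differentiation theorem, $\nu=0$.

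It remains to see that the necks carry no homology. By (ii), for large $R$ and $i$, every unit subcylinder of $N_{i,R}=[-T_i+R,T_i-R]\times S^1$ has energy less than $2\varepsilon$. Each such subcylinder contains a circle whose image has squared length at most $4\pi$ times its energy. Cut $N_{i,R}$ along such circles, at distances at most $3$ from each other, with the first and the last in the two end subcylinders. Lemma \ref{lem-iso} applies to the pieces between them, and the terms ${\mathcal A}_\vartheta$ of the interior circles cancel. Therefore $|\int_{N_{i,R}}u_i^*\vartheta|$ is at most a constant times the energy of the two end subcylinders. Since $\mu$ is finite, this tends to zero if we let first $i\to\infty$ and then $R\to\infty$. Hence $\int_Su^*\vartheta=\lim\int_{S_i}u_i^*\vartheta$, that is, $[u]=A$.
\hfill Q.E.D.

\end{document}
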